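\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\F}{\mathcal F}

\title{Polynomial Removal Lemmas without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary graph property is easily testable if, in every graph that is $\varepsilon$-far from it, a random set of $\mathrm{poly}(1/\varepsilon)$ vertices is likely to violate it. Gishboliner and Shapira gave two general sufficient conditions for easy testability, and deduced Alon's conjecture that all semi-algebraic graph properties are easily testable. Their argument rests on a strengthening of the Alon--Fischer--Newman regularity lemma.

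We give a short proof of all three results which uses neither a regularity lemma nor a counting lemma. Each vertex is sent to the first vertex of one random sample that has the same neighbours as it does in another. We show that this map preserves almost all adjacencies, so the input graph is close to a blowup of the sample. For semi-algebraic properties defined by points in $\mathbb R^k$, the proof gives the sample size $O(\varepsilon^{-k-2}\log^k(1/\varepsilon))$.
\end{abstract}

\section{Introduction}

Suppose that small random pieces of a graph tend to have a certain property. A removal lemma says that the whole graph can then be given the property by changing few edges. We are concerned with how large the pieces have to be. All properties below are {\em hereditary}, meaning that they pass to induced subgraphs. An $n$-vertex graph is {\em $\varepsilon$-far} from a property $\cP$ if no set of fewer than $\varepsilon n^2$ edge additions and deletions makes it satisfy $\cP$. Throughout, $0<\varepsilon<\frac12$.

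\begin{definition}\label{def:test}
Let $f_{\cP}(\varepsilon)$ be the least positive integer $q$ such that, in every graph $G$ that is $\varepsilon$-far from $\cP$, a uniformly random set of $\min\{q,|V(G)|\}$ vertices induces a graph violating $\cP$ with probability at least $2/3$. The property $\cP$ is {\em easily testable} if $f_{\cP}(\varepsilon)$ is bounded by a polynomial in $1/\varepsilon$.
\end{definition}

Alon and Shapira \cite{AS} proved that $f_{\cP}(\varepsilon)$ is always finite. It is not polynomial for triangle-freeness, by a construction of Ruzsa and Szemer\'edi \cite{RS}. It is polynomial for $k$-colourability \cite{GGR}, for $F$-freeness with $F$ bipartite \cite{Alon}, and for having no induced path on four vertices \cite{AF}. Gishboliner and Shapira \cite{GS} found general criteria that explain many such examples. They proved sufficient conditions for easy testability, as well as several hardness results. The purpose of this paper is to give a simpler proof of their positive results, Theorems \ref{thm:finite}--\ref{thm:semi} below. We do not revisit the hardness results.

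\subsection{Finite forbidden families}

For a family of graphs $\F$, write $\cP^*_{\F}$ for the property of having no induced subgraph in $\F$. A vertex set is {\em homogeneous} if it is a clique or an independent set. A graph can be divided into two homogeneous sets in three ways. It is {\em bipartite} if both sets are independent, {\em co-bipartite} if both are cliques, and {\em split} if there is one of each.

\begin{theorem}[\cite{GS}]\label{thm:finite}
Let $\F$ be a finite family with a bipartite member, a co-bipartite member and a split member. Then $\cP^*_{\F}$ is easily testable.
\end{theorem}

\subsection{Infinite forbidden families}

Theorem \ref{thm:finite} fails for infinite families \cite{GS}, but it can be restored by adding a closure condition.

\begin{definition}[\cite{GS}]\label{def:blowup}
Let $F$ be a graph and let $g:V(F)\to\{0,1\}$. A {\em $g$-blowup} of $F$ is obtained by replacing each vertex $x$ by a set $P_x$, which is a clique if $g(x)=1$ and independent if $g(x)=0$. For $x\ne y$, we join $P_x$ completely to $P_y$ if $xy\in E(F)$, and put no edges between them otherwise. A property $\cP$ has the {\em blowup quality} if each $F\in\cP$ admits a $g$ for which all $g$-blowups of $F$ lie in $\cP$.
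\end{definition}

We allow the sets $P_x$ to be empty. For hereditary properties this makes no difference.

\begin{theorem}[\cite{GS}]\label{thm:blowup}
Let $\F$ be any family with a bipartite member, a co-bipartite member and a split member. If $\cP^*_{\F}$ has the blowup quality, then it is easily testable.
\end{theorem}

The main application is geometric. Fix a relation $R(x,y)$ on $\mathbb R^k$ which is a Boolean combination of finitely many polynomial inequalities $f_i(x,y)\ge0$. The corresponding {\em semi-algebraic property} consists of the graphs whose vertices can be given points $p_v\in\mathbb R^k$, not necessarily distinct, so that distinct vertices $u,v$ are adjacent exactly when $R(p_u,p_v)$ holds. Interval graphs and unit disc graphs are examples. The next statement was conjectured by Alon.

\begin{theorem}[\cite{GS}]\label{thm:semi}
All semi-algebraic graph properties are easily testable.
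\end{theorem}

We derive the three theorems from a quantitative statement. The {\em trace} of a vertex $v$ on a vertex set $S$ is $N(v)\cap S$. We say that $\cP$ has {\em trace exponent} $d\ge1$ if there is a constant $C\geq 1$ such that, for all $H\in\cP$ and $s\ge1$, the vertices of $H$ have at most $Cs^d$ different traces on any set of at most $s$ vertices of $H$.

\begin{theorem}\label{thm:main}
If a hereditary property $\cP$ has trace exponent $d$ and has the blowup quality, then
\[
f_{\cP}(\varepsilon)=O\big(\varepsilon^{-d-2}\log^d(1/\varepsilon)\big).
\]
\end{theorem}

Implied constants may depend on $\cP$. A semi-algebraic property in $\mathbb R^k$ has trace exponent $k$, so in that case the exponent of $1/\varepsilon$ is independent of the number and the degrees of the defining polynomials.

\subsection{About the proofs}

The argument of \cite{GS} first constructs a bipartite pattern that no graph in $\cP$ contains. If the input has few copies of this pattern, the regularity lemma of Alon, Fischer and Newman \cite{AFN} partitions it into polynomially many parts, with most pairs of parts nearly complete or nearly empty. This partition is made equitable and then refined, a subset is selected from each part, and a counting lemma is applied to these subsets. Theorem \ref{thm:finite} needs a further round of regularity inside each subset. The recent survey \cite[Section 3.3]{survey} also bases results of this kind on the regularity lemma of \cite{AFN,LS}. Fox, Pach and Suk \cite{FPS} gave a short proof of that lemma, from Haussler's packing theorem, for graphs of bounded VC-dimension. The input to a tester, however, is an arbitrary graph.

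We replace all of these steps by one sampling statement, Lemma \ref{lem:copy}. Take two random samples $S$ and $T$, and send a vertex $u$ to the first vertex $u'$ of $T$ with the same trace on $S$. Usually $u'$ exists, because the sample satisfies $\cP$ and so has few traces. Usually $u'$ has almost the same neighbourhood as $u$, because $S$ is random. Finally, if $u$ is uniformly distributed, then so is $u'$. This last fact lets us move {\em both} ends of a random pair into the sample, one after the other, without changing their adjacency. Doing this for all vertices shows that the input is close to a blowup of the sample, which is Theorem \ref{thm:main}. Doing it several times for each of a few vertices finds a blowup inside the sample, which gives Theorem \ref{thm:finite}.

The ingredients have precedents. The plan of approximating by a blowup, the use of Ramsey's theorem to choose $g$, and the check that semi-algebraic properties have the blowup quality come from \cite{GS}. Separating dissimilar sets by a random sample and then counting traces is Dudley's packing argument \cite{Dudley}, and related arguments underlie \cite{AFN,LS}. The symmetry argument showing that $u'$ exists is the leave-one-out method of learning theory (see \cite{HLW}). Changing the ends of a pair one at a time appears in \cite{FPS}, random representatives appear in \cite{AFKS}, and repairing a graph by reference to a sample appears in \cite{GGR,AT}. Lemma \ref{lem:traces} is known \cite{BLLPT,Lozin}, and we include a short Ramsey proof of it. That proof is wasteful, so for a general family $\F$ we claim no improvement on the exponent obtained in \cite{GS}.

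\subsection{Organization}

In Section \ref{sec:easy} we state two lemmas and deduce Theorems \ref{thm:main}, \ref{thm:blowup} and \ref{thm:finite}, in this order. The lemmas are proved in Subsection \ref{subsec:aux}, and Theorem \ref{thm:semi} in Subsection \ref{subsec:semi}. The only outside results used are Ramsey's theorem, the Sauer--Shelah lemma and, for Theorem \ref{thm:semi}, the standard bound on sign patterns of polynomials. The proof of Theorem \ref{thm:main} uses none of them.

\section{Easy Testability by Sampling}\label{sec:easy}

Let $G$ be a graph with vertex set $V$ of size $n$. Put $A(u,v)=1$ if $uv$ is an edge and $A(u,v)=0$ otherwise, so that $A(u,u)=0$. An {\em $m$-sample} is a sequence of $m$ independent uniformly random vertices. It {\em spans} the subgraph induced by the set of its entries. We use Ramsey's theorem in the form that any $4^h$ vertices of a graph include a homogeneous set of size $h$.

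Call $G$ {\em $q$-passing} for $\cP$ if $n>q$ and a uniformly random $q$-element subset of $V$ induces a graph in $\cP$ with probability greater than $1/3$. By Definition \ref{def:test}, to prove $f_{\cP}(\varepsilon)\le q$ it suffices to show that no $q$-passing graph is $\varepsilon$-far from $\cP$.

\begin{claim}\label{claim:small}
If $G$ is $q$-passing for $\cP$, then an $m$-sample spans a graph outside $\cP$ with probability at most $3m/q$.
\end{claim}

\begin{proof}
Call this probability $\rho$. We may assume that $m\le q$. Take $j=\lfloor q/m\rfloor\ge q/(2m)$ independent $m$-samples, and add random vertices to their union to obtain a uniformly random $q$-element set. If this set induces a graph in $\cP$, then all $j$ samples span graphs in $\cP$. Hence $1/3<(1-\rho)^j\le e^{-\rho q/(2m)}$, and the claim follows since $2\ln3<3$.
\end{proof}

The first lemma is our main tool. It moves a random pair of vertices into two independent samples while preserving its adjacency.

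\begin{lemma}\label{lem:copy}
Let $\cP$ be a hereditary property with trace exponent $d$. For every $\delta\in(0,\frac12)$ there is a positive integer $t=t(\delta)=O(\delta^{-d-1}\log^d(1/\delta))$ with the following property. Let $G$ be $q$-passing for $\cP$, where $q\ge6t/\delta$. Then one can assign to each $u\in V$ and each $X\in V^t$ an entry $u^X$ of $X$ so that
\begin{equation}\label{eq:copy}
u^X\ne v^Y\qquad\text{and}\qquad A(u^X,v^Y)=A(u,v)
\end{equation}
holds with probability at least $1-9\delta$, when $u,v$ are uniformly random vertices, $X,Y$ are $t$-samples, and all four are independent.
\end{lemma}

\begin{lemma}\label{lem:traces}
If $\F$ has a bipartite member, a co-bipartite member and a split member, then $\cP^*_{\F}$ has a finite trace exponent.
\end{lemma}

We postpone the proofs of the lemmas and turn to the theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\delta=\varepsilon/10$, $L=\lceil1/\delta\rceil<2/\delta$, $t=t(\delta)$ and $q=\lceil12t/\delta\rceil$. Then $q=O(\varepsilon^{-d-2}\log^d(1/\varepsilon))$. Let $G$ be $q$-passing. We show that $G$ is not $\varepsilon$-far from $\cP$.

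Take $t$-samples $X_1,\dots,X_L$ and a uniformly random label $\ell(u)\in[L]$ for each vertex $u$, all independently. Using Lemma \ref{lem:copy}, define
\[
\pi(u)=u^{X_{\ell(u)}}.
\]
Call a pair of distinct vertices $\{u,v\}$ {\em bad} if $\pi(u)=\pi(v)$ or $A(\pi(u),\pi(v))\ne A(u,v)$.

For fixed $u,v$, let $\eta(u,v)$ be the probability over $X,Y$ that \eqref{eq:copy} fails. The lemma says that $\sum_{(u,v)\in V^2}\eta(u,v)\le9\delta n^2$. Two distinct vertices get the same label with probability $1/L\le\delta$, and otherwise they use independent samples. So $\{u,v\}$ is bad with probability at most $\delta+\eta(u,v)$, and the expected number of bad pairs is at most $5\delta n^2=\varepsilon n^2/2$. By Markov's inequality, with probability at least $1/2$ there are fewer than $\varepsilon n^2$ bad pairs. By Claim \ref{claim:small}, the union of the $X_i$ spans a graph outside $\cP$ with probability at most $3Lt/q<1/2$.

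We can therefore fix an outcome with fewer than $\varepsilon n^2$ bad pairs in which $F=G[\pi(V)]$ lies in $\cP$. Choose $g$ so that all $g$-blowups of $F$ lie in $\cP$, and let $G'$ be the $g$-blowup on $V$ with parts $P_x=\pi^{-1}(x)$. Then $G'\in\cP$, and $G'$ differs from $G$ only on bad pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Combine Lemma \ref{lem:traces} with Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $\cP=\cP^*_{\F}$. Let $\cQ$ consist of the graphs $F$ that admit a $g$ for which all $g$-blowups of $F$ lie in $\cP$. Then $\cQ$ is hereditary and $\cQ\subseteq\cP$, so Lemma \ref{lem:traces} gives both properties a finite trace exponent. Moreover, $\cQ$ has the blowup quality. Indeed, let $F'$ be a $g$-blowup of $F$, and put $g'=g(x)$ on each part $P_x$. Then every $g'$-blowup of $F'$ is a $g$-blowup of $F$. So Theorem \ref{thm:main} shows that $m=f_{\cQ}(\varepsilon)$ is bounded by a polynomial in $1/\varepsilon$.

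Let $h$ be the largest number of vertices of a member of $\F$, and set
\[
r=4^h,\qquad \delta=\frac1{100m^2r^2},\qquad t=t(\delta),\qquad M=m+mrt,\qquad q=600M^2,
\]
where $t(\delta)$ is given by Lemma \ref{lem:copy} for $\cP$. Then $q\ge6t/\delta$, and $q$ is polynomially bounded in $1/\varepsilon$. Suppose, for a contradiction, that $G$ is $q$-passing for $\cP$ and is $\varepsilon$-far from $\cP$. Then $G$ is also $\varepsilon$-far from $\cQ$.

Draw $M$ independent uniformly random vertices, arranged as $u_1,\dots,u_m$ and as $t$-samples $X_{i,a}$ for $i\in[m]$ and $a\in[r]$. Put $w_{i,a}=u_i^{X_{i,a}}$, and consider the following events.
\begin{enumerate}
\item Two of the $M$ vertices coincide. This has probability at most $M^2/n<1/600$.
\item The $M$ vertices span a graph outside $\cP$. By Claim \ref{claim:small}, this has probability at most $3M/q\le1/200$.
\item $A(w_{i,a},w_{j,b})\ne A(u_i,u_j)$ for some $i\neq j$ and some $a,b$. By Lemma \ref{lem:copy}, this has probability at most $9\delta m^2r^2=9/100$.
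\item The vertices $u_1,\dots,u_m$ are distinct and span a graph in $\cQ$. By the choice of $m$, this has probability at most $1/3$.
\end{enumerate}
These bounds sum to less than $1$, so we can fix an outcome in which none of the events occurs. In particular, the graph $F$ spanned by $u_1,\dots,u_m$ is not in $\cQ$.

The sets $W_i=\{w_{i,1},\dots,w_{i,r}\}$ are disjoint and have size $4^h$. Choose a homogeneous set of size $h$ in each $W_i$, and let $g(u_i)$ record whether it is a clique. Since events 2 and 3 do not occur, these sets together induce a $g$-blowup $B$ of $F$, with all parts of size $h$, which lies in $\cP$. Any set of at most $h$ vertices in any $g$-blowup of $F$ induces a graph that is also an induced subgraph of $B$, and hence is not in $\F$. Thus all $g$-blowups of $F$ lie in $\cP$. This means that $F\in\cQ$, a contradiction.
\end{proof}

\subsection{Proofs of the two lemmas}\label{subsec:aux}

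\begin{proof}[Proof of Lemma \ref{lem:copy}]
Let $C$ be the constant in the definition of the trace exponent, and set
\[
s=\lceil K\delta^{-1}\ln(1/\delta)\rceil,\qquad p=\lceil Cs^d/\delta\rceil,\qquad t=s+p.
\]
We have $p\le2C(2K)^d\delta^{-2d-1}$ and $(1-\delta)^s\le\delta^K$. As $\delta<\frac12$, a large enough constant $K=K(C,d)$ ensures that
\begin{equation}\label{eq:param}
p(1-\delta)^s\le\delta .
\end{equation}

Write $X=(S,T)$, where $S$ consists of the first $s$ entries and $T$ of the last $p$. Call two vertices {\em twins} if they have the same trace on $S$. This is an equivalence relation. If $T$ contains a twin of $u$, let $u'$ be the first one and put $u^X=u'$. Otherwise put $u'=u$ and let $u^X$ be the first entry of $X$. We establish three facts about independent uniformly random $u$ and $X$.

\medskip\noindent
{\bf (a)} {\em $\Pr[u^X\ne u']\le2\delta$.}

Let $E$ be the event that $u$ and $X$ together span a graph in $\cP$. By Claim \ref{claim:small}, $E$ fails with probability at most $3(t+1)/q\le\delta$. Call one of the $p+1$ positions of the sequence $(u,T)$ {\em lonely} if no other position holds a twin of its vertex. Different lonely positions have different traces on $S$, so when $E$ holds there are at most $Cs^d$ of them. Permuting the $p+1$ positions preserves both the distribution and the event $E$. Hence the probability that $E$ holds and the position of $u$ is lonely is at most $Cs^d/(p+1)\le\delta$. If the position of $u$ is not lonely, then $u^X=u'$.

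\medskip\noindent
{\bf (b)} {\em The vertex $u'$ is uniformly distributed on $V$.}

Condition on $S$ and on the twin class of each entry of $(u,T)$. This determines the position from which $u'$ is taken, and leaves each entry uniform in its class. So $u'$ is conditionally uniform in the class of $u$, just as $u$ is. Thus $u'$ and $u$ have the same distribution.

\medskip\noindent
{\bf (c)} {\em If $w$ is a uniformly random vertex independent of $(u,X)$, then $\Pr[A(u,w)\ne A(u',w)]\le2\delta$.}

Call $x$ {\em distant} from $u$ if $|N(x)\triangle N(u)|>\delta n$. Given $u$ and $T$, a distant entry $x$ of $T$ is a twin of $u$ only if $S$ misses $N(x)\triangle N(u)$, which has probability at most $(1-\delta)^s$. By \eqref{eq:param} and the union bound, $u'$ is distant from $u$ with probability at most $\delta$. When it is not distant, $w$ lands in $N(u')\triangle N(u)$ with probability at most $\delta$.

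\medskip
Now define $v'$ from $(v,Y)$ as $u'$ was defined from $(u,X)$. Apply (c) to $(u,X)$ with $w=v$. Then apply it to $(v,Y)$ with $w=u'$, which is independent of $(v,Y)$ and is uniform by (b). With probability at least $1-4\delta$ we obtain
\[
A(u,v)=A(u',v)=A(u',v').
\]
By (b) and independence, $\Pr[u'=v']=1/n\le\delta$. By (a), with probability at least $1-4\delta$ we have $u^X=u'$ and $v^Y=v'$. Hence \eqref{eq:copy} fails with probability at most $9\delta$.
\end{proof}

A vertex set $D$ is {\em shattered} if each of its subsets is the trace of some vertex on $D$. The Sauer--Shelah lemma \cite{Sauer,Shelah} implies that if a graph has no shattered set of size $d$, then its vertices have at most $\sum_{i<d}\binom si\le(2s)^d$ traces on any set of $s\ge1$ vertices.

\begin{proof}[Proof of Lemma \ref{lem:traces}]
Suppose that the three given members of $\F$ have at most $h$ vertices each, and put $r=4^h$. By the Sauer--Shelah lemma, it suffices to show that no $H\in\cP^*_{\F}$ has a shattered set of size $4^{2^r}$.

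Such a set would contain a homogeneous set $D$ of size $2^r$, which is also shattered. Write $D=\{x_I:I\subseteq[r]\}$, and for each $i\in[r]$ choose a vertex $y_i$ whose trace on $D$ is $\{x_I:i\in I\}$. The $y_i$ are distinct. They lie outside $D$, since each has $|D|/2$ neighbours in $D$, whereas a vertex of $D$ has $0$ or $|D|-1$. Among the $y_i$ choose a homogeneous set $B$ of size $h$. Each subset of $B$ is the trace on $B$ of exactly $2^{r-h}\ge h$ vertices of $D$.

Whichever of $B$ and $D$ are cliques, one of the three given graphs divides into a homogeneous set of the same kind as $B$ and a homogeneous set of the same kind as $D$. Map the first set injectively into $B$. Map the vertices of the second to distinct vertices of $D$ with the required traces on $B$. This gives an induced copy in $H$ of a member of $\F$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:semi}}\label{subsec:semi}

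We use the following bound on sign patterns (\cite{Warren,PR}; see also \cite[Section 5]{Tools}). For any $m\ge1$ real polynomials of degree at most $\Delta$ in $k$ variables, the vector of their signs in $\{-,0,+\}^m$ takes $O_{k,\Delta}(m^k)$ values on $\mathbb R^k$.

Let $\cP$ be defined by a relation $R$ on $\mathbb R^k$ built from polynomials $f_1,\dots,f_b$. It is clearly hereditary. Let $H\in\cP$ be represented by points $p_v$, and let $S$ be a set of at most $s$ vertices of $H$. The trace on $S$ of a vertex $v\notin S$ is determined by the signs at $x=p_v$ of the at most $bs$ polynomials $x\mapsto f_i(x,p_w)$, where $i\in[b]$ and $w\in S$. The vertices of $S$ contribute at most $s$ further traces. There are therefore $O(s^k)$ traces in all, so $\cP$ has trace exponent $k$.

For the blowup quality, put $g(v)=1$ exactly when $R(p_v,p_v)$ holds. Any $g$-blowup of $H$ is represented by giving the point $p_v$ to every vertex of $P_v$, and so it lies in $\cP$. Theorem \ref{thm:main} now gives
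\[
f_{\cP}(\varepsilon)=O\big(\varepsilon^{-k-2}\log^k(1/\varepsilon)\big),
\]
which proves Theorem \ref{thm:semi}. \qed

\begin{thebibliography}{99}

\bibitem{Tools} N. Alon, Tools from higher algebra, in {\em Handbook of Combinatorics}, Elsevier, 1995, 1749--1783.

\bibitem{Alon} N. Alon, Testing subgraphs in large graphs, {\em Random Structures Algorithms} 21 (2002), 359--370.

\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy, Efficient testing of large graphs, {\em Combinatorica} 20 (2000), 451--476.

\bibitem{AFN} N. Alon, E. Fischer and I. Newman, Efficient testing of bipartite graphs for forbidden induced subgraphs, {\em SIAM J. Comput.} 37 (2007), 959--976.

\bibitem{AF} N. Alon and J. Fox, Easily testable graph properties, {\em Combin. Probab. Comput.} 24 (2015), 646--657.

\bibitem{AS} N. Alon and A. Shapira, A characterization of the (natural) graph properties testable with one-sided error, {\em SIAM J. Comput.} 37 (2008), 1703--1727.

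\bibitem{AT} T. Austin and T. Tao, Testability and repair of hereditary hypergraph properties, {\em Random Structures Algorithms} 36 (2010), 373--463.

\bibitem{BLLPT} N. Bousquet, A. Lagoutte, Z. Li, A. Parreau and S. Thomass\'e, Identifying codes in hereditary classes of graphs and VC-dimension, {\em SIAM J. Discrete Math.} 29 (2015), 2047--2064.

\bibitem{Dudley} R. M. Dudley, Central limit theorems for empirical measures, {\em Ann. Probab.} 6 (1978), 899--929.

\bibitem{FPS} J. Fox, J. Pach and A. Suk, Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension, {\em Discrete Comput. Geom.} 61 (2019), 809--829.

\bibitem{GS} L. Gishboliner and A. Shapira, Removal lemmas with polynomial bounds, {\em Proc. STOC 2017}, 510--522; {\em Int. Math. Res. Not.} (2021); arXiv:1611.10315.

\bibitem{survey} L. Gishboliner and A. Shapira, Polynomial property testing, {\em Computer Science Review} 58 (2025), 100806; arXiv:2508.16878.

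\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron, Property testing and its connection to learning and approximation, {\em J. ACM} 45 (1998), 653--750.

\bibitem{HLW} D. Haussler, N. Littlestone and M. K. Warmuth, Predicting $\{0,1\}$-functions on randomly drawn points, {\em Inform. and Comput.} 115 (1994), 248--292.

\bibitem{LS} L. Lov\'asz and B. Szegedy, Regularity partitions and the topology of graphons, in {\em An Irregular Mind}, Bolyai Soc. Math. Stud. 21, 2010, 415--446.

\bibitem{Lozin} V. Lozin, Graph parameters, Ramsey theory and the speed of hereditary properties, arXiv:1608.07727.

\bibitem{PR} R. Pollack and M.-F. Roy, On the number of cells defined by a set of polynomials, {\em C. R. Acad. Sci. Paris S\'er. I} 316 (1993), 573--577.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in {\em Combinatorics (Keszthely, 1976)}, Vol. II, North-Holland, 1978, 939--945.

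\bibitem{Sauer} N. Sauer, On the density of families of sets, {\em J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, {\em Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Warren} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, {\em Trans. Amer. Math. Soc.} 133 (1968), 167--178.

\end{thebibliography}

\end{document}
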